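\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, enumitem, hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\mcp}{\mathrm{MCP}}
\newcommand{\cd}{\mathrm{CD}}
\newcommand{\rcd}{\mathrm{RCD}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}

\title{Measure contraction and isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,d,\mm)$ be an essentially non-branching $\mcp(K,N)$ space. We prove that $\iso(X)$ is a Lie group, and that its dimension is at most that of the isometry group of any tangent cone at almost every point. Nothing is assumed about the tangent cones. This removes the regularity hypothesis from a theorem of Sosa, and contains the Lie group theorems of Colding--Naber and Guijarro--Santos-Rodr\'iguez.

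The argument is quantitative. In the non-collapsed case, it shows that every non-trivial group of isometries moves some point of $B_1(p)$ by at least $c\,\mm(B_1(p))^5$, with $c$ explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Myers--Steenrod theorem, the isometries of a Riemannian manifold form a Lie group. Its extensions to singular spaces are a basic tool in the study of collapse and of fundamental groups under lower curvature bounds. In this paper we prove such an extension for spaces whose infinitesimal structure is unknown.

Let $X$ be a proper metric space, and give $\iso(X)$ the compact-open topology. The following results are known.
\begin{enumerate}
\item The group $\iso(X)$ is a Lie group if $X$ is an Alexandrov space, by Fukaya--Yamaguchi \cite{FY94}. The same holds for limits of Riemannian manifolds with a lower Ricci curvature bound, by Cheeger--Colding \cite{CC00} in the non-collapsed case and by Colding--Naber \cite{CN12} in general.
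\item Guijarro--Santos-Rodr\'iguez \cite{GS19} and Sosa \cite{Sos18} extended this to $\rcd(K,N)$ spaces.
\item Sosa \cite{Sos18} also treated essentially non-branching $\cd(K,N)$ and $\mcp(K,N)$ spaces under an additional hypothesis on their tangent cones, satisfied for instance when these are Euclidean almost everywhere. He showed by an example that $\mcp(K,N)$ alone does not suffice.
\end{enumerate}

Item (3) leaves two questions open:
\begin{itemize}
\item Is $\iso(X)$ a Lie group for every essentially non-branching $\mcp(K,N)$ space, or at least for every essentially non-branching $\cd(K,N)$ space?
\item If so, does the infinitesimal geometry of $X$ bound its dimension?
\end{itemize}
The existing proofs under Ricci curvature bounds blow up a small group of isometries near a regular point, and reach a contradiction in a known model space. For general $\cd(K,N)$ and $\mcp(K,N)$ spaces no such regularity theory is available. There is no splitting theorem, and tangent cones can be arbitrary normed spaces or, in the $\mcp$ case, non-abelian Carnot groups. Our first main result answers both questions affirmatively.

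\begin{mainthm}\label{thm:main}
Let $(X,d,\mm)$ be an essentially non-branching $\mcp(K,N)$ space, with $K\in\R$ and $1<N<\infty$. Then $\iso(X)$ is a Lie group. Moreover, for $\mm$-almost every $x\in X$, every tangent cone $Y$ of $X$ at $x$ satisfies
\[ \dim \iso(X)\leq \dim\iso(Y). \]
\end{mainthm}

The isometries are not required to preserve $\mm$. Since $\cd(K,N)$ implies $\mcp(K,N)$ \cite{Raj12}, and closed subgroups of Lie groups are Lie groups, we get the following.

\begin{Cor}
For an essentially non-branching $\cd(K,N)$ space with $N<\infty$, the group of isometries and the group of measure-preserving isometries are Lie groups.
\end{Cor}

Ricci limit spaces with their limit measures are $\rcd$ spaces, and these are essentially non-branching \cite{RS14}. So Theorem \ref{thm:main} also gives a proof of the Lie group theorems of \cite{CC00, CN12, GS19} that does not mention regular points.

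\subsection{Small subgroups}
For a subgroup $H\leq\iso(X)$, put
\[ D_{r,p}(H):=\sup\{d(hx,x) \mid h\in H,\ x\in B_r(p)\}. \]
Pan--Rong \cite[Theorem 0.8]{PR18} proved that on non-collapsed Ricci limit spaces, $D_{1,p}(H)$ is bounded below for non-trivial $H$ in terms of the dimension and the volume of $B_1(p)$. Their proof is by contradiction and gives no value for the bound. We obtain a polynomial bound, with an exponent independent of the dimension.

\begin{mainthm}\label{thm:explicit}
Let $(X,d,\mm)$ be an essentially non-branching $\mcp(K,N)$ space with $K\leq 0$ and
\begin{equation}\label{eq:upper}
\mm(B_r(x))\leq r^N\quad\text{for all } x\in X,\ r\in(0,1].
\end{equation}
Then for every $p\in X$ and every non-trivial subgroup $H\leq\iso(X)$,
\[ D_{1,p}(H)\geq c\,\mm(B_1(p))^5, \]
where $c:=\frac1{10}(4800^Ne^{3\kappa})^{-5}$ and $\kappa:=\sqrt{-K(N-1)}$.
\end{mainthm}

\subsection{Good measures}
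The curvature condition enters the first part of Theorem \ref{thm:main} only through three qualitative properties. Let $X$ be a proper geodesic space, and $\Omega\subset X\times X$ the set of pairs joined by exactly one geodesic. For $(x,y)\in\Omega$ and $t\in[0,1]$, let $\Phi_{x,t}(y)$ be the point of that geodesic at distance $t\,d(x,y)$ from $x$.

\begin{Def}\label{def:good}
A non-zero Radon measure $\mm$ on $X$ is \emph{good} if:
\begin{enumerate}[label=\Roman*]
\item (Unique geodesics) For each $x$, one has $(x,y)\in\Omega$ for $\mm$-almost every $y$.\label{g1}
\item (Thin bisectors) For all $z\neq z'$, the set $\{x\mid d(x,z)=d(x,z')\}$ is $\mm$-null.\label{g2}
\item (No concentration) For each $x$ and each $t\in(0,1]$, one has $(\Phi_{x,t})_\#\mm\ll\mm$.\label{g3}
\end{enumerate}
\end{Def}

Theorem \ref{thm:main} will be deduced from the next two results.

\begin{Thm}\label{thm:lie}
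If a proper geodesic space $X$ carries a good measure, then $\iso(X)$ is a Lie group.
\end{Thm}

\begin{Thm}\label{thm:escape}
Let $X_i$ be proper metric spaces and $G_i\leq\iso(X_i)$ closed subgroups that are Lie groups, with
\[ (X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p). \]
Assume there is $\delta>0$ such that $D_{1,p_i}(T)\geq\delta$ for all $i$ and all non-trivial one-parameter subgroups $T\leq G_i$. Then $\limsup_{i\to\infty}\dim G_i\leq\dim G$.
\end{Thm}

When $G$ is a Lie group and the $G_i$ have no small subgroups, the conclusion of Theorem \ref{thm:escape} is the main result of N\'u\~nez-Zimbr\'on--Santos-Rodr\'iguez--Zamora \cite{NSZ25}. It follows work of Mazur--Rong--Wang \cite{MRW08} and Harvey \cite{Har16} on compact groups; see \cite{Zam26} for later developments. We need the version above because our limit spaces may branch, so their isometry groups are not known to be Lie groups.

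\subsection{Outline}
The dimension bound in Theorem \ref{thm:main} uses the idea of \cite{NSZ25}: measure group elements by how they escape from a fixed set, and then apply an antipodal theorem. There, escape times define a sphere in the Lie algebra and an almost odd map on it, to which the Borsuk--Ulam theorem is applied. We prove Theorem \ref{thm:escape} in this way. The only changes are that we pass to a Lie quotient of $G$, and that we smooth the escape time instead of using the Gleason lemmas of \cite{BGT12}.

For Theorems \ref{thm:lie} and \ref{thm:explicit} we work with a compact group $H$ that need not have a Lie algebra. Given $x,z\in X$, we consider the set of $h\in H$ for which $hz$ does not escape from the closed ball about $x$ through $z$. We use the elementary fact, reminiscent of Borsuk--Ulam, that a subset of $H$ with more than half of the Haar measure meets the inverse of any other such subset. The main new step is Lemma \ref{lem:shortcut}, which uses this fact to shorten any path containing three disjoint pieces that are ``long'' with respect to $H$. If $H$ is small enough, then about half of the pieces of a random geodesic are long, and this is a contradiction.

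Section \ref{sec:apps} states some applications, Section \ref{sec:examples} contains examples, and Section \ref{sec:prelims} collects background. In Section \ref{sec:good} we show that the measures in Theorem \ref{thm:main} are good. Section \ref{sec:shortcuts} is about long pairs. Theorems \ref{thm:lie} and \ref{thm:explicit} are proved in Section \ref{sec:small}, and Theorem \ref{thm:escape} in Section \ref{sec:escape}. In Section \ref{sec:large} we finish the proof of Theorem \ref{thm:main} and prove the applications.

\section{MCP spaces and applications}\label{sec:apps}

The measure contraction property was introduced by Ohta \cite{Oht07} and Sturm \cite{Stu06}. We use Ohta's version. Throughout, $(X,d)$ is a proper geodesic space, $\mm$ is a Radon measure with full support, and $1<N<\infty$. As $\mcp(K,N)$ with $K>0$ implies $\mcp(0,N)$, we assume $K\leq0$. Geodesics are minimizing and parametrized on $[0,1]$ with constant speed, $e_t$ denotes evaluation at time $t$, and $|\gamma|$ denotes length.

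Put $a:=\sqrt{-K/(N-1)}$ and $\varsigma_t(\ell):=t\,(\sinh(ta\ell)/\sinh(a\ell))^{N-1}$, read as $t^N$ when $a\ell=0$. The space is $\mcp(K,N)$ if for each $x\in X$ and each Borel set $A$ with $0<\mm(A)<\infty$, there is a measure $\Pi$ on the geodesics starting at $x$ with
\[ (e_1)_\#\Pi=\mm|_A,\qquad (e_t)_\#\big(\varsigma_t(|\gamma|)\,\Pi\big)\leq\mm\quad\text{for all }t\in[0,1]. \]
It is \emph{essentially non-branching} if every optimal dynamical plan between absolutely continuous probability measures is concentrated on a set of geodesics no two of which agree on a non-trivial initial interval.

Besides $\rcd$ spaces, examples include reversible Finsler manifolds with weighted Ricci curvature $\mathrm{Ric}_N\geq K$ \cite{Oht09} and the Heisenberg groups \cite{Jui09}.

The following bound was proved for $\rcd$ spaces in \cite{GS19}.

\begin{Thm}\label{thm:bound}
If $(X,d,\mm)$ is an essentially non-branching $\mcp(K,N)$ space, then
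\[ \dim\iso(X)\leq\frac{\lfloor N\rfloor(\lfloor N\rfloor+1)}2. \]
\end{Thm}

Theorem \ref{thm:main} gives more when something is known about tangent cones. For instance, suppose that at each point of a set of positive measure, some tangent cone is an $n$-dimensional normed space with finitely many linear isometries. Then $\dim\iso(X)\leq n$.

We also extend the semi-continuity theorem of \cite{NSZ25} beyond the Riemannian setting.

\begin{Thm}\label{thm:semicont}
Let $(X_i,d_i,\mm_i)$ be essentially non-branching $\mcp(K,N)$ spaces satisfying \eqref{eq:upper}, with $\inf_i\mm_i(B_1(p_i))>0$. If $G_i\leq\iso(X_i)$ are closed subgroups and $(X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p)$, then $\limsup_{i\to\infty}\dim G_i\leq\dim G$.
\end{Thm}

Finally, Theorem \ref{thm:explicit} makes the estimate of \cite{PR18} effective for smooth manifolds.

\begin{Cor}\label{cor:riem}
Let $M$ be a complete Riemannian $n$-manifold with $n\geq2$ and $\mathrm{Ric}\geq-(n-1)$. Then $D_{1,p}(H)\geq c(n)\operatorname{vol}(B_1(p))^5$ for all $p\in M$ and all non-trivial $H\leq\iso(M)$, with $c(n)>0$ explicit.
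\end{Cor}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:lie} fails without \eqref{g2}.

\begin{Exa}
For each $j\geq1$, attach two segments of length $2^{-j}$ to the point $2^{-j}\in[0,1]$. The result is a compact tree $X$ whose length measure satisfies \eqref{g1} and \eqref{g3}. The two segments in each pair can be swapped independently, so $\iso(X)$ contains the compact group $(\mathbb Z/2)^{\mathbb N}$ and is not a Lie group.
\end{Exa}

The second shows that it fails without \eqref{g3}.

\begin{Exa}
Let $X$ be the $\ell^2$-product of circles of lengths $2^{-j}$, $j \geq 1$, with its Haar measure. Property \eqref{g1} holds, since geodesics are unique unless some coordinates are antipodal. Property \eqref{g2} holds, since if $z_j\neq z_j'$, then $d(x,z)^2-d(x,z')^2$ is a piecewise linear function of $x_j$ with non-zero slopes. The image of $\Phi_{x,1/2}$ is null, and $\iso(X)$ contains an infinite-dimensional torus.
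\end{Exa}

The last shows that the bound in Theorem \ref{thm:explicit} has to depend on the volume.

\begin{Exa}
Let $X$ be the product of $\R^{n-1}$ and a circle of length $\varepsilon<1$, and $H$ the group of rotations of the circle. Both $D_{1,p}(H)$ and the volume of $B_1(p)$ are comparable to $\varepsilon$. So the exponent $5$ cannot be replaced by a number less than $1$. We do not know the optimal exponent.
\end{Exa}

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Balls $B_r(x)$ are open, and $\overline B_r(x)$ denotes the closed ball. For a compact group $H$, we write $\mu_H$ for its Haar probability measure, which is invariant under translations on both sides and under inversion. For $H\leq\iso(X)$, the stabilizer of $z$ is $H_z$, and $\Fix(H)$ is the set of points fixed by all of $H$. Dimension means covering dimension.

In a proper geodesic space, the pairs joined by two geodesics at uniform distance $\geq\varepsilon$ form a closed set, by Arzel\`a--Ascoli. Hence $\Omega$ is Borel. For the same reason, $(x,y)\mapsto\Phi_{x,t}(y)$ is continuous on $\Omega$.

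\subsection{Locally compact groups}
If $X$ is proper, then $\iso(X)$ is locally compact and acts properly on $X$. In particular, a closed subgroup with a bounded orbit is compact.

\begin{Thm}[Gleason--Yamabe \cite{MZ55,Tao14}]\label{thm:gy}
Let $G$ be a locally compact Hausdorff group.
\begin{enumerate}
\item For each identity neighborhood $O$, there are an open subgroup $G'\leq G$ and a compact normal subgroup $Q\trianglelefteq G'$ such that $Q\subset O$ and $G'/Q$ is a Lie group. One has $\dim G'/Q\leq\dim G$.
\item $G$ is a Lie group if and only if some identity neighborhood contains no non-trivial subgroup.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem:countable}
A connected Lie group has at most countably many compact normal subgroups.
\end{Lem}

\begin{proof}
Every compact subgroup is conjugate into a fixed maximal compact subgroup $M$, so the normal ones lie in $M$. The closed subgroups of $M$ fall into countably many conjugacy classes \cite[Section 1.7]{Pal60}, and a normal subgroup is alone in its class.
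\end{proof}

We will also use the center of mass \cite{Kar77}, in the following form. For each point $x$ of a Riemannian manifold and each neighborhood $U$ of $x$, there is a neighborhood $U'$ of $x$ such that every compact group of isometries $T$ with $Tx\subset U'$ fixes a point of $U$.

\subsection{Optimal transport}
This is the only result about $\mcp$ spaces that we need.

\begin{Thm}[Cavalletti--Mondino {\cite[Theorem 1.1]{CM17}}]\label{thm:cm}
Let $(X,d,\mm)$ be an essentially non-branching $\mcp(K,N)$ space, and $\mu_0,\mu_1$ probability measures with bounded support and $\mu_0\ll\mm$. Then there is exactly one optimal dynamical plan from $\mu_0$ to $\mu_1$ for the cost $d^2$, and it is induced by a map.
\end{Thm}

\subsection{Gromov--Hausdorff convergence}
We recall some standard facts from \cite{FY92}. If proper spaces $(X_i,p_i)$ converge to a proper space $(X,p)$ and $G_i\leq\iso(X_i)$ are closed subgroups, then a subsequence satisfies
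\[ (X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p) \]
for some closed $G\leq\iso(X)$. Realize the convergence of the spaces in a common metric space. For $g_i\in G_i$, write $g_i\to g$ if $g_iy_i\to gy$ whenever $y_i\to y$. Then $g_i\to g$ and $h_i\to h$ imply $g_ih_i\to gh$ and $g_i^{-1}\to g^{-1}$. Any sequence $g_i\in G_i$ with $d(g_ip_i,p_i)$ bounded has a subsequence converging to an element of $G$.

\begin{Lem}\label{lem:extension}
For each continuous $f:G\to\R^k$, there are continuous maps $f_i:G_i\to\R^k$ such that $f_i(g_i)\to f(g)$ whenever $g_i\to g\in G$, also along subsequences.
\end{Lem}

\begin{proof}
Take a dense sequence $y_a$ in $X$, and points $y_{a,i}\in X_i$ with $y_{a,i}\to y_a$. Define continuous maps to $\R^{\mathbb N\times\mathbb N}$ by
\[ \iota(g):=(d(gy_a,y_b))_{a,b},\qquad \iota_i(g):=(d(gy_{a,i},y_{b,i}))_{a,b}. \]
The map $\iota$ is injective on $G$. If $\iota(g_j)$ converges, then $d(g_jy_1,y_1)$ is bounded, so $g_j$ has a convergent subsequence. Hence $\iota$ is a closed embedding. By Tietze's theorem, $f=F\circ\iota$ for some continuous $F:\R^{\mathbb N\times\mathbb N}\to\R^k$, and we can take $f_i:=F\circ\iota_i$.
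\end{proof}

\section{From MCP to good measures}\label{sec:good}

The first two parts of the next proof are standard consequences of the uniqueness of optimal plans (cf. \cite{GS19,Sos18}).

\begin{Pro}\label{pro:good}
If $(X,d,\mm)$ is an essentially non-branching $\mcp(K,N)$ space, then $\mm$ is good. Moreover, for all $x\in X$, $r>0$, and $t\in(0,1]$,
\begin{equation}\label{eq:contraction}
(\Phi_{x,t})_\#\big(\mm|_{B_r(x)}\big)\leq t^{-N}e^{\kappa r}\,\mm .
\end{equation}
\end{Pro}

\begin{proof}
Suppose \eqref{g1} fails at $x$. Then there are $\varepsilon>0$ and a compact set $A$ of positive measure, each point of which is joined to $x$ by two geodesics at uniform distance $\geq\varepsilon$. These pairs of geodesics form a compact space that maps continuously onto $A$, so they can be selected in a Borel way. This gives two distinct dynamical plans from $\mm|_A/\mm(A)$ to $\delta_x$. Both are optimal, contradicting Theorem \ref{thm:cm}.

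Suppose the bisector of $z\neq z'$ contains a compact set $A$ of positive measure. All couplings of $\mm|_A/\mm(A)$ and $\frac12(\delta_z+\delta_{z'})$ have the same cost. So the product coupling is optimal, although it is not induced by a map. This contradicts Theorem \ref{thm:cm} and proves \eqref{g2}.

By \eqref{g1}, the measure $\Pi$ in the definition of $\mcp(K,N)$ satisfies $(e_t)_\#\Pi=(\Phi_{x,t})_\#(\mm|_A)$. Since $\sinh(t\theta)\geq t\theta$ and $\sinh\theta\leq\theta e^\theta$ for $\theta\geq0$, we have $\varsigma_t(\ell)\geq t^Ne^{-\kappa\ell}$. This gives \eqref{eq:contraction}, and hence \eqref{g3}.
\end{proof}

Evaluating \eqref{eq:contraction} with $r=1$ on the ball $B_t(x)$, we get
\begin{equation}\label{eq:bg}
\mm(B_t(x))\geq t^Ne^{-\kappa}\,\mm(B_1(x))\quad\text{for all }t\in(0,1].
\end{equation}

As in \cite{San20}, we deal with isometries that do not preserve the measure by averaging.

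\begin{Lem}\label{lem:average}
Let $\mm$ be good and $H\leq\iso(X)$ compact. Then the $H$-invariant measure $\bar\mm:=\int_H h_\#\mm\,d\mu_H(h)$ is good. If $\mm$ satisfies \eqref{eq:upper} or \eqref{eq:contraction}, then so does $\bar\mm$.
\end{Lem}

\begin{proof}
Each of these conditions is imposed at all points of $X$, so it passes from $\mm$ to every $h_\#\mm$. Conditions \eqref{g1}, \eqref{g2}, \eqref{eq:upper}, and \eqref{eq:contraction} are clearly preserved by integration in $h$. For \eqref{g3}, let $Z$ be a Borel set with $\bar\mm(Z)=0$. For almost every $h$ we have $h_\#\mm(Z)=0$, and therefore $h_\#\mm(\Phi_{x,t}^{-1}(Z))=0$. Now integrate.
\end{proof}

\begin{Lem}\label{lem:fix}
If $\mm$ is good and $H\leq\iso(X)$ is non-trivial, then $\mm(\Fix(H))=0$.
\end{Lem}

\begin{proof}
Pick $h\in H$ and $z$ with $hz\neq z$. The bisector of $z$ and $hz$ contains $\Fix(H)$.
\end{proof}

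\section{Shortcuts along geodesics}\label{sec:shortcuts}

In this section, $X$ is a proper geodesic space and $H\leq\iso(X)$ is compact. For $x,z\in X$, the \emph{trapped set} is
\[ E(x,z):=\{h\in H\mid d(x,hz)\leq d(x,z)\}. \]

\begin{Def}
The pair $(x,z)$ is \emph{$H$-long} if $\mu_H(E(x,z))>1/2$ and there is $h\in H$ with $d(x,hz)<d(x,z)$. We denote the set of $H$-long pairs by $W_H$.
\end{Def}

The set $W_H$ is Borel, because $\mu_H(E(x,z))$ is upper semi-continuous in $(x,z)$ and the second condition is open.

\begin{Lem}\label{lem:shortcut}
If $\sum_{i=1}^kd(x_{i-1},x_i)=d(x_0,x_k)$, then at most two of the pairs $(x_{i-1},x_i)$ are $H$-long.
\end{Lem}

\begin{proof}
Assume the pairs with indices $i<j<l$ are $H$-long. Choose $a\in H$ with $d(x_{i-1},ax_i)<d(x_{i-1},x_i)$. The sets $E(x_{j-1},x_j)^{-1}a^{-1}$ and $E(x_{l-1},x_l)$ both have measure greater than $1/2$, so they intersect. Thus there are $b\in E(x_{j-1},x_j)$ and $c\in E(x_{l-1},x_l)$ with $abc=e$. Define
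\[ y_s:=\begin{cases} x_s&\text{if } s<i,\\ ax_s&\text{if } i\leq s<j,\\ abx_s&\text{if } j\leq s<l,\\ abcx_s=x_s&\text{if } l\leq s.\end{cases} \]
For $s=i,j,l$, the distance $d(y_{s-1},y_s)$ equals, respectively,
\[ d(x_{i-1},ax_i),\qquad d(x_{j-1},bx_j),\qquad d(x_{l-1},cx_l). \]
For all other $s$ it equals $d(x_{s-1},x_s)$. No step has become longer, and the $i$-th has become shorter. Since $y_0=x_0$ and $y_k=x_k$, this contradicts the triangle inequality.
\end{proof}

We now show that long pairs are abundant. A measure on $X\times X$ will be called \emph{$H$-balanced} if it is invariant under $(x,z)\mapsto(x,hz)$ for all $h\in H$.

\begin{Lem}\label{lem:half}
Let $\mm$ be good and $H$ non-trivial. Then every finite $H$-balanced measure $\sigma\ll\mm\otimes\mm$ satisfies $\sigma(W_H)\geq\frac12\sigma(X\times X)$.
\end{Lem}

\begin{proof}
For $x,z\in X$, define $u:H\to\R$ by $u(h):=d(x,hz)$. We first check that for $\mm\otimes\mm$-almost every $(x,z)$,
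\begin{equation}\label{eq:argmin}
\mu_H(\{u=\min u\})\leq 1/2.
\end{equation}
By Lemma \ref{lem:fix}, we can fix $z\notin\Fix(H)$. The stabilizer $H_z$ has at least two cosets, so $\mu_H(H_z)\leq1/2$. By \eqref{g2} and Fubini's theorem, for $\mm$-almost every $x$ the set
\[ \{(h,h')\in H\times H\mid u(h)=u(h'),\ hz\neq h'z\} \]
is $\mu_H\otimes\mu_H$-null. For such $x$, each level set of $u$ lies in one coset of $H_z$ up to a null set. This proves \eqref{eq:argmin}.

Take $(x,z)$ satisfying \eqref{eq:argmin}, and let $t_*$ be the least $t$ with $\mu_H(\{u\leq t\})>1/2$. It exists by right continuity. Then $\mu_H(\{u<t_*\})\leq1/2$, and $t_*>\min u$ by \eqref{eq:argmin}. Since
\[ E(x,hz)=\{u\leq u(h)\}\,h^{-1}, \]
the pair $(x,hz)$ is $H$-long whenever $u(h)\geq t_*$. Hence
\[ \mu_H(\{h\mid(x,hz)\in W_H\})\geq1/2. \]
As $\sigma$ is $H$-balanced, the integral of the left-hand side against $\sigma$ equals $\sigma(W_H)$.
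\end{proof}

For $(x,y)\in\Omega$, cut the geodesic from $x$ to $y$ into ten equal pieces by the points $x_i:=\Phi_{x,i/10}(y)$. Define
\[ P_i(x,y):=(x_{i-1},x_i),\qquad i=1,\dots,10. \]
The next lemma is obtained by contracting from both ends, as in the proof of the segment inequality \cite{CC96}.

\begin{Lem}\label{lem:pieces}
Let $\mm$ be good and $\sigma\ll\mm\otimes\mm$ a finite measure. Then $\sigma_i:=(P_i)_\#\sigma$ satisfies $\sigma_i\ll\mm\otimes\mm$, and
\begin{equation}\label{eq:two}
\sum_{i=1}^{10}\sigma_i(W_H)\leq2\,\sigma(X\times X).
\end{equation}
If in addition $\mm$ satisfies \eqref{eq:contraction}, $\sigma\leq\mm\otimes\mm$, and $\sigma$ is concentrated on $\{d<r\}$, then
\begin{equation}\label{eq:density}
\sigma_i\leq10^Ne^{2\kappa r}\,\mm\otimes\mm.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{g1}, $\sigma$ is concentrated on $\Omega$. Integrating Lemma \ref{lem:shortcut} gives \eqref{eq:two}. If $(x,y)\in\Omega$, then $(x,x_i)\in\Omega$, and $P_i$ is the composition
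\[ (x,y)\longmapsto(x,\Phi_{x,i/10}(y))=(x,x_i)\longmapsto(\Phi_{x_i,1/i}(x),x_i). \]
Each of the two maps fixes one coordinate and contracts the other towards it. By \eqref{g3} and Fubini's theorem, each preserves absolute continuity with respect to $\mm\otimes\mm$. Under the additional hypotheses, both maps preserve $\{d<r\}$. By \eqref{eq:contraction}, they multiply an upper bound for the density by at most $(10/i)^Ne^{\kappa r}$ and $i^Ne^{\kappa r}$, respectively.
\end{proof}

\section{No small subgroups}\label{sec:small}

In this section we prove Theorems \ref{thm:lie} and \ref{thm:explicit}. In the first proof, the measures $\sigma_i$ are almost balanced because translations are continuous on $L^1$. In the second, we show that their failure to be balanced costs a definite amount of volume at each scale.

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Apply Theorem \ref{thm:gy} to $\iso(X)$ to get an open subgroup $G'$ and a compact normal subgroup $Q\trianglelefteq G'$ with $G'/Q$ a Lie group. There is an identity neighborhood in $G'$ all of whose subgroups lie in $Q$. So it is enough to find an identity neighborhood in $Q$ that contains no non-trivial subgroup.

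By Lemma \ref{lem:average}, there is a $Q$-invariant good measure $\mm$. Fix a probability measure $\sigma\ll\mm\otimes\mm$. By Lemma \ref{lem:pieces}, we can write $\sigma_i=\rho_i\,\mm\otimes\mm$ with $\rho_i\in L^1(\mm\otimes\mm)$. For $h\in Q$, put $\rho_i^h(x,z):=\rho_i(x,hz)$.

The group $Q$ acts isometrically on $L^1(\mm\otimes\mm)$ in this way. The action is strongly continuous, as one sees by approximating with continuous functions of compact support. So there is a compact identity neighborhood $U\subset Q$ with
\[ \|\rho_i^h-\rho_i\|_{L^1}\leq1/4\quad\text{for all }h\in U,\ i=1,\dots,10. \]

Suppose $U$ contains a non-trivial subgroup, and let $H\subset U$ be its closure. The function $\bar\rho_i:=\int_H\rho_i^h\,d\mu_H(h)$ is the density of an $H$-balanced probability measure, and $\|\bar\rho_i-\rho_i\|_{L^1}\leq1/4$. By Lemma \ref{lem:half},
\[ \sigma_i(W_H)\geq\frac12-\frac14=\frac14\quad\text{for }i=1,\dots,10. \]
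The sum of these numbers is at least $5/2$, which contradicts \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Put $\delta:=D_{1,p}(H)$ and $V:=\mm(B_1(p))\leq1$. By Lemma \ref{lem:fix}, $\delta>0$. Since $c<1/100$, we can assume $\delta<1/100$. Let $J\geq2$ be the integer with $10^{-J-1}<\delta\leq10^{-J}$.

Replacing $H$ by its closure does not change $\delta$, so we can assume $H$ is compact. Let $\bar\mm$ be the average from Lemma \ref{lem:average}. It is good and satisfies \eqref{eq:upper} and \eqref{eq:contraction}. Because $H$ moves $p$ by at most $\delta$, \eqref{eq:bg} gives
\begin{equation}\label{eq:bar-balls}
\bar\mm(B_{1/4}(p))\leq V,\qquad \bar\mm(B_{1/20}(p))\geq\mm(B_{1/40}(p))\geq40^{-N}e^{-\kappa}V.
\end{equation}
For $s,r>0$, define
\[ A(s,r):=\{(x,z)\mid x\in B_s(p),\ d(x,z)<r\},\qquad Z(s,r):=\bar\mm\otimes\bar\mm(A(s,r)). \]

\textbf{Claim:} If $s+r\leq1/2$, then
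\begin{equation}\label{eq:gain}
Z(s+r,\,r/10+\delta)\geq\tfrac85\cdot10^{-N}e^{-2\kappa r}Z(s,r).
\end{equation}

Let $\sigma$ be the restriction of $\bar\mm\otimes\bar\mm$ to $A(s,r)$. Each $\sigma_i$ has mass $Z(s,r)$ and is concentrated on $A(s+r,r/10)$, hence on the open set
\[ S:=\{(x,hz)\mid(x,z)\in A(s+r,r/10),\ h\in H\}. \]
Every $z$ in this formula lies in $B_1(p)$, so $S\subset A(s+r,r/10+\delta)$. The restriction of $\bar\mm\otimes\bar\mm$ to $S$ is $H$-balanced. By Lemma \ref{lem:half},
\[ \bar\mm\otimes\bar\mm(S\setminus W_H)\leq\tfrac12Z(s+r,r/10+\delta). \]
Combining this with \eqref{eq:two} and \eqref{eq:density}, we obtain
\[ 8Z(s,r)\leq\sum_{i=1}^{10}\sigma_i(S\setminus W_H)\leq10\cdot10^Ne^{2\kappa r}\cdot\tfrac12Z(s+r,r/10+\delta), \]
which is the claim.

Now set $r_0:=1/10$, $s_0:=1/20$, and
\[ r_{j+1}:=r_j/10+\delta,\qquad s_{j+1}:=s_j+r_j. \]
By induction, $r_j\leq10^{-j-1}+2\delta$. Hence $r_J\leq3\cdot10^{-J}$, and
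\[ \sum_{j=0}^Jr_j\leq\frac19+2(J+1)10^{-J}<\frac15. \]
In particular, $s_j+r_j\leq1/4$ for $j\leq J$. Applying \eqref{eq:gain} $J$ times gives
\[ Z(s_J,r_J)\geq(8/5)^J10^{-JN}e^{-\kappa}Z(s_0,r_0). \]
On the other hand, \eqref{eq:upper} and \eqref{eq:bar-balls} give
\begin{gather*}
Z(s_J,r_J)\leq V\,(3\cdot10^{-J})^N,\\
Z(s_0,r_0)\geq\bar\mm(B_{1/20}(p))^2\geq40^{-2N}e^{-2\kappa}V^2.
\end{gather*}
Therefore $(8/5)^JV\leq C:=4800^Ne^{3\kappa}$. Since $(8/5)^5>10$, we conclude that $V^5\leq C^510^{-J}\leq10\,C^5\delta$.
\end{proof}

\section{Escape times and dimension}\label{sec:escape}

In this section we prove Theorem \ref{thm:escape}, following the strategy of \cite{NSZ25}.

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Let $O\subset G$ be the open set of elements that move every point of $\overline B_1(p)$ by less than $\delta/2$. By Theorem \ref{thm:gy}, there are an open subgroup $G'\leq G$ and a continuous open epimorphism $q:G'\to L$ onto a Lie group, whose kernel is compact and contained in $O$. It suffices to show that $\dim G_i\leq\dim L$ for large $i$.

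The map $q$ is proper. So we can choose a norm on the Lie algebra $\mathfrak l$ of $L$ such that $\exp$ is a diffeomorphism from a neighborhood of $\overline B_5(0)$ onto its image, and the compact set
\[ C:=q^{-1}\big(\exp\overline B_5(0)\big) \]
lies in $O$. Define $\ell:=\log\circ\, q:C\to\mathfrak l$. Let $n:G\to\R$ be the continuous function equal to $|\ell|$ on $C$ and to $5$ elsewhere.

Apply Lemma \ref{lem:extension} to $n$ and to a continuous extension of $\ell$ to $G$, obtaining $\tilde n_i$ and $\tilde\ell_i$. For $g\in G_i$, put
\begin{gather*}
\ell_i(g):=\tfrac12\big(\tilde\ell_i(g)-\tilde\ell_i(g^{-1})\big),\\
n_i(g):=\max\big\{\tilde n_i(g),\ \tilde n_i(g^{-1}),\ \min\{5,\,d(gp_i,p_i)-\delta\}\big\}.
\end{gather*}
We still have $n_i(g_i)\to n(g)$ whenever $g_i\to g$, because $\min\{5,d(gp,p)-\delta\}\leq n(g)$ on $G$. In particular $n_i(e)\to0$. Also, $n_i(g)\leq3$ implies $d(gp_i,p_i)\leq3+\delta$. This gives the following property.

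\begin{itemize}
\item[$(\ast)$] Any sequence $g_i\in G_i$ with $n_i(g_i)\leq3$ has a subsequence along which $g_i\to g\in C$, $\ell_i(g_i)\to\ell(g)$, and $n_i(g_i)\to|\ell(g)|$.
\end{itemize}

By $(\ast)$ and $C\subset O$, if $i$ is large, then every $g\in G_i$ with $n_i(g)\leq3$ moves the points of $B_1(p_i)$ by at most $3\delta/4$. So no non-trivial one-parameter subgroup of $G_i$ stays in $\{n_i\leq3\}$. From now on, $i$ is large enough for this to hold and for $n_i(e)<1$.

Let $\mathbb S_i$ be the unit sphere of an inner product on the Lie algebra of $G_i$. Put $\beta(a):=\min\{1,\max\{0,2-a\}\}$. For $v\in\mathbb S_i$, define the \emph{smoothed escape time}
\[ \tau_i(v):=\int_0^\infty\beta\Big(\max_{0\leq s\leq t}n_i(\exp sv)\Big)\,dt. \]
Since $n_i(g)=n_i(g^{-1})$, we have $\tau_i(-v)=\tau_i(v)$, and for each $v$ there is $t_0>0$ with $n_i(\exp t_0v)>3$. For all $v'$ near $v$, the integrand defining $\tau_i(v')$ vanishes on $[t_0,\infty)$. Hence $\tau_i$ is finite and continuous. Moreover, $\tau_i(v)$ lies between the first times at which $n_i(\exp tv)$ reaches $1$ and $2$.

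The map
\[ F_i:\mathbb S_i\to\mathfrak l,\qquad F_i(v):=\ell_i\big(\exp(\tau_i(v)v)\big) \]
is continuous and odd. Assume that $\dim G_i>\dim L$ along a subsequence. By the Borsuk--Ulam theorem, there is $v_i\in\mathbb S_i$ with $F_i(v_i)=0$. The vector $w_i:=\tau_i(v_i)v_i$ satisfies $n_i(\exp tw_i)\leq2$ for all $t\in[0,1]$, and $n_i(\exp t_iw_i)=1$ for some $t_i\in[0,1]$.

Write $3t_i=a_i+b_i$ with $a_i\in\{0,1,2,3\}$ and $b_i\in[0,1)$. By $(\ast)$, after passing to a subsequence, $a_i=a$ is constant and
\[ \exp(w_i)\to g,\qquad\exp(t_iw_i)\to h,\qquad\exp(b_iw_i)\to h', \]
where $g,h,h'\in C$ satisfy $\ell(g)=0$, $|\ell(h)|=1$, and $|\ell(h')|\leq2$. We have $h^3=g^ah'$ and $q(g)=e$, so $\exp(3\ell(h))=\exp(\ell(h'))$. As $\exp$ is injective on $\overline B_5(0)$, this gives $3=|\ell(h')|\leq2$, which is absurd.
\end{proof}

\section{MCP spaces with large isometry groups}\label{sec:large}

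Let $(X,d,\mm)$ be an essentially non-branching $\mcp(K,N)$ space. By Proposition \ref{pro:good} and Theorem \ref{thm:lie}, $\iso(X)$ is a Lie group. Let $G$ be its identity component. Since the action is proper, each orbit $Gx$ is homeomorphic to the connected manifold $G/G_x$, and carries a $G$-invariant Riemannian metric. This metric need not be comparable to $d$.

\begin{Lem}\label{lem:effective}
For $\mm$-almost every $x$, the action of $G$ on $Gx$ is effective.
\end{Lem}

\begin{proof}
The kernel of this action is a compact normal subgroup of $G$ that fixes $x$. By Lemmas \ref{lem:countable} and \ref{lem:fix}, the points fixed by some non-trivial compact normal subgroup form a null set.
\end{proof}

To apply Theorem \ref{thm:escape} to a blow-up, we have to rule out small one-parameter subgroups at all small scales. Theorem \ref{thm:explicit} does not do this, because we are not assuming \eqref{eq:upper}. We use escape times once more.

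\begin{Lem}\label{lem:tori}
Suppose $G$ acts effectively on $Gx$. Then for all sufficiently small $r>0$, every non-trivial one-parameter subgroup $T\leq G$ satisfies $D_{r,x}(T)\geq r/10$.
\end{Lem}

\begin{proof}
We can assume $G$ is non-trivial. Choose an $\Ad(G_x)$-invariant complement $\mathfrak p\neq0$ to the Lie algebra of $G_x$, with an invariant inner product. An isometry of the connected Riemannian manifold $Gx$ that fixes $x$ is determined by its differential at $x$. Hence $G_x$ acts faithfully on $\mathfrak p$. The function
\[ w\longmapsto\sup_{s\in\R}d(\exp(sw)x,x)\in(0,\infty] \]
is lower semi-continuous on the unit sphere of $\mathfrak p$, so it is bounded below there by some $\alpha>0$.

If the lemma fails, there are $r_j\to0$ and non-trivial one-parameter subgroups whose closures $T_j$ satisfy $D_{r_j,x}(T_j)<r_j/10$. Each $T_j$ has a bounded orbit, so it is a torus. By the center of mass construction in $Gx$, for large $j$ the torus $T_j$ fixes a point $x_j=g_jx$, and $x_j\to x$.

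The torus $g_j^{-1}T_jg_j\leq G_x$ acts non-trivially on $\mathfrak p$, so one of its elements sends some unit vector of $\mathfrak p$ to its negative. Conjugating by $g_j$, we find $t_j\in T_j$ and $w_j$ in the Lie algebra of $G$ with
\[ \Ad(t_j)w_j=-w_j,\qquad\sup_{s\in\R}d(\exp(sw_j)x_j,x_j)\geq\alpha. \]
Consequently, for large $j$,
\[ \sup_{s\in\R}d(\exp(sw_j)x,x)\geq\alpha-2d(x,x_j)>r_j/2. \]
The distance on the left is an even function of $s$. Let $s_j>0$ be the first time at which it equals $r_j/2$, and put $y_j:=\exp(s_jw_j/2)x\in B_{r_j/2}(x)$. Then
\begin{align*}
d(t_jy_j,y_j)&=d\big(\exp(-s_jw_j/2)t_jx,\ \exp(s_jw_j/2)x\big)\\
&=d\big(t_jx,\ \exp(s_jw_j)x\big)\geq\frac{r_j}2-\frac{r_j}{10}.
\end{align*}
This contradicts $D_{r_j,x}(T_j)<r_j/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have already seen that $\iso(X)$ is a Lie group. Take $x$ as in Lemma \ref{lem:effective}, and let $(Y,y)$ be a tangent cone at $x$, that is, a proper pointed Gromov--Hausdorff limit of $(r_j^{-1}X,x)$ for some $r_j\to0$. After passing to a subsequence,
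\[ (r_j^{-1}X,G,x)\xrightarrow{eGH}(Y,G_\infty,y) \]
for a closed subgroup $G_\infty\leq\iso(Y)$. By Lemma \ref{lem:tori}, Theorem \ref{thm:escape} applies with $\delta=1/10$. Hence
\[ \dim\iso(X)=\dim G\leq\dim G_\infty\leq\dim\iso(Y).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By \eqref{eq:bg}, an $r$-separated subset of a fixed bounded set has $O(r^{-N})$ points as $r\to0$. So the Hausdorff dimension of $X$ is at most $N$, and hence so is its covering dimension. Take $x$ as in Lemma \ref{lem:effective}. Then $G$ acts effectively by isometries on the connected Riemannian manifold $Gx$, whose dimension $k$ is at most $\lfloor N\rfloor$. Therefore $\dim G\leq k(k+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semicont}]
The groups $G_i$ are Lie groups by Theorem \ref{thm:main}. By Theorem \ref{thm:explicit}, they satisfy the hypothesis of Theorem \ref{thm:escape} with $\delta=c\,\inf_i\mm_i(B_1(p_i))^5$.
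\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:riem}]
The manifold $M$ is a non-branching $\mcp(-(n-1),n)$ space \cite{Oht07}. By Bishop's inequality, the measure $\operatorname{vol}/\Lambda$ satisfies \eqref{eq:upper}, where $\Lambda$ is the volume of the unit ball in hyperbolic $n$-space. Now apply Theorem \ref{thm:explicit}.
\end{proof}

\end{document}
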